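\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\He}{He}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Regular Lumps of Arbitrary Order and Rogue Waves of the Generalized Nizhnik Novikov Veselov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider lumps of the generalized $(2+1)$ Nizhnik-Novikov-Veselov equation with any number of wave numbers and eigenfunctions of any order. We prove that they are regular for all values of their free constants if and only if a Stieltjes polynomial, determined by the wave numbers and the highest orders, has only negative zeros. For one wave number $A+iB$ and highest order $n$, this reads $|A/B|<\tan(\pi/(2n+2))$. We then describe the scattering of the lumps. Near the threshold, their collision produces a smooth rogue wave of arbitrarily large height, whose profile and amplitude are determined.\\
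PACS: 02.30.Ik, 05.45.Yv, 02.30.Jr
\keywords{Lumps \and Rogue waves \and Darboux transformation \and Stieltjes polynomials}
\end{abstract}

\section{Introduction}
Since the discovery of lumps in the Kadomtsev-Petviashvili I (KPI) equation \cite{mzbim}, rational localized waves have been sought in many $(2+1)$ dimensional integrable equations. Lumps of higher order are of special interest because they scatter in a nontrivial way \cite{gps}, along paths governed by the zeros of special polynomials \cite{cz,yy}. For KPI their regularity comes for free, since the $\tau$-function is a Gram determinant. The situation is different for the Nizhnik-Novikov-Veselov (NNV) equation \cite{nizhnik,vn} and the related BKP equation, whose $\tau$-functions are Pfaffians \cite{an} with no definite sign. Gilson and Nimmo \cite{gn} found that even a single BKP lump is regular only in part of the spectral plane. Rational NNV solutions with simple and multiple poles were later obtained by dressing \cite{df1,df2}.

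Albares, Est\'evez, Radha and Saranya \cite{aers} constructed lumps of the generalized NNV equation from eigenfunctions of order $n=1,2$ and wave number $A+iB$. By writing the $\tau$-function as a sum of squares, they showed that their solutions are regular when $B^2>A^2$ and $B^2>3A^2$, respectively. They also gave a two lump solution, without a regularity condition, and rogue waves on non-constant backgrounds. Recently, Qiu and Wang \cite{qw} obtained an angular regularity condition, depending on the highest order, for higher order lumps of the modified KPI equation. We know of no regularity criterion for NNV lumps of arbitrary number and order.

In this paper, we obtain a necessary and sufficient one. We show that the vanishing of the Pfaffian is governed by the existence of a monotone rational function with prescribed poles. This question is then settled by means of the Blaschke product with prescribed critical points, which is due to Heins \cite{heins} and was related to Stieltjes polynomials by Semmler and Wegert \cite{sw}. The same analysis leads to rogue waves on a constant background.

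The paper is arranged as follows. Section 2 recalls the Lax pair, and section 3 gives the iterated Darboux transformation. In section 4 we derive the criterion (Theorem~\ref{th1}), two explicit consequences (Theorems~\ref{th2} and \ref{th3}) and the scattering of the lumps (Theorem~\ref{th4}). Rogue waves are treated in section 5 (Theorem~\ref{th5}), and a discussion closes the paper.

\section{Lax pair for the Nizhnik-Novikov-Veselov equation}
We study the system
\begin{equation}\label{nnv}
\begin{gathered}
u_t+au_{xxx}+bu_{yyy}+cu_x+du_y-3a(uv)_x-3b(uw)_y=0,\\
u_x=v_y,\qquad u_y=w_x,
\end{gathered}
\end{equation}
with real constants $a,b,c,d$ and $ab\neq0$. As in \cite{aers}, the substitution
\begin{equation}\label{uvw}
u=-2m_{xy},\qquad v=\frac{c}{3a}-2m_{xx},\qquad w=\frac{d}{3b}-2m_{yy}
\end{equation}
reduces it to
\[
\mathcal E[m]\equiv m_{xyt}+a(m_{xxxy}+6m_{xx}m_{xy})_x+b(m_{xyyy}+6m_{yy}m_{xy})_y=0 .
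\]
The linear problem used there is $L_1\psi=L_2\psi=0$, where
\[
L_1=\partial_x\partial_y+2m_{xy},\qquad
L_2=\partial_t+a(\partial_x^3+6m_{xx}\partial_x)+b(\partial_y^3+6m_{yy}\partial_y).
\]
Direct expansion gives
\begin{equation}\label{triple}
[L_1,L_2]=6(am_{xxx}+bm_{yyy})L_1-2\mathcal E[m].
\end{equation}
Thus $\mathcal E[m]=0$ wherever the linear problem has a nonzero solution. This weak form of compatibility is all that we need.

\section{Darboux Transformations}
We start from the seed $m^{[0]}=q_0xy$, with real $q_0\ne0$. It has the eigenfunctions $e^{\xi(z)}$, where
\[
\xi(z)=zx+\tilde zy-(az^3+b\tilde z^3)t,\qquad \tilde z=-2q_0/z .
\]
Choose wave numbers $k_j=A_j+iB_j$, $j=1,\dots,J$, with $A_jB_j\ne0$. Each will be used together with its conjugate, so we may assume $A_jB_j>0$. We put
\[
\zeta_j=k_j^2,\qquad \delta_j=\arctan(A_j/B_j),\qquad K=\{k_1,\bar k_1,\dots,k_J,\bar k_J\}.
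\]
The $\zeta_j$ lie in the upper half-plane, and we assume them to be distinct. Then $K$ and $-K$ are disjoint.

\subsection{Eigenfunctions}
A \emph{functional of order $n$} at $\kappa\in K$ is a map
\[
\alpha(h)=\sum_{i=0}^n c_i\,\frac{h^{(i)}(\kappa)}{i!},\qquad c_n\neq0 .
\]
It gives the eigenfunction $\alpha(e^\xi)$, which is an exponential times a polynomial of degree $n$. The conjugate $\bar\alpha$ has the coefficients $\bar c_i$ at $\bar\kappa$, and $g\alpha$ denotes $h\mapsto\alpha(gh)$. For sums $\alpha=\sum_{\kappa\in K}\alpha_\kappa$ and $\beta$ of such functionals, define
\begin{equation}\label{omega}
f_\alpha(z)=\alpha_{z'}\!\left[\frac{z'-z}{z'+z}\right],\qquad
\omega(\alpha,\beta)=\beta(f_\alpha)=-\omega(\beta,\alpha),
\end{equation}
where $\alpha_{z'}$ acts on the variable $z'$. The definition and Cauchy's formula give
\begin{equation}\label{res}
f_\alpha(0)=-f_\alpha(\infty)=\alpha(1),\qquad
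\alpha_\kappa(h)=-\Res_{z=\kappa}\,h(z)f_\alpha(-z)\frac{dz}{2z}.
\end{equation}
By Eq.~(\ref{res}) and a count of dimensions, $\alpha\mapsto f_\alpha$ is a bijection onto the rational functions with poles only in $-K$ and $f(0)+f(\infty)=0$. Order $n$ at $\kappa$ corresponds to a pole of order $n+1$ at $-\kappa$, and $\alpha=\bar\alpha$ corresponds to a real $f_\alpha$.

\subsection{Iterated solution}
For each $j$, fix orders
\[
1\le n_{j,1}<\dots<n_{j,r_j}=n_j,
\]
and take one functional of each of these orders at $k_j$. We call their span $W_j$. Their lower coefficients are free complex constants. Let $\alpha_1,\alpha_2,\dots$ be a real basis of $W=\bigoplus_j(W_j\oplus\bar W_j)$, and put
\begin{equation}\label{tau}
M_{il}=\omega(e^\xi\alpha_i,e^\xi\alpha_l),\qquad \tau=\Pf M,\qquad m=q_0xy+\ln|\tau| .
\end{equation}
The solutions with given wave numbers and orders will be called a \emph{family}. The lumps of \cite{aers} belong to the families with $r_j=1$ and either $J=1$, $n_1=1,2$, or $J=2$, $n_1=n_2=1$.

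Eq.~(\ref{tau}) is the Pfaffian form of the iterated Moutard transformation \cite{an}. For completeness we verify it, by the usual uniqueness argument for the wave function. With the column $\phi=(\alpha_i(e^\xi))$, we have
\begin{equation}\label{Mx}
M_x=\phi_x\phi^T-\phi\phi_x^T,\qquad M_y=\phi\phi_y^T-\phi_y\phi^T .
\end{equation}
Where $\tau\neq0$, set
\[
\gamma=M^{-1}\phi,\qquad \chi=1+\sum_i\gamma_if_{e^\xi\alpha_i},\qquad \psi=\chi e^\xi .
\]
This $\gamma$ is the only one for which $\alpha_l(\psi)=0$ for all $l$. Since $\gamma\cdot\phi=0$, at infinity we have $\chi=1+\chi_1/z+\chi_2/z^2+\cdots$, with $\chi_1=2\gamma\cdot\phi_x$ and $\chi_2=-2\gamma\cdot\phi_{xx}$. Eq.~(\ref{Mx}) then yields
\[
\chi_1=-2(\ln\tau)_x,\qquad \chi_2+\chi_{1,x}-\tfrac12\chi_1^2=0 .
\]
The same relations hold at $z=0$, with $(\tilde z,y)$ in place of $(z,x)$. They imply that the rational functions $e^{-\xi}L_1\psi$ and $e^{-\xi}L_2\psi$ vanish at $0$ and $\infty$.

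Because $\xi$ is odd, $e^{\xi}f_{e^\xi\alpha_i}$ has the same principal parts on $-K$ as $f_{\alpha_i}$, and these do not depend on $x,y,t$. Hence each of $e^{-\xi}L_1\psi$, $e^{-\xi}L_2\psi$ is a combination of $1$ and the $f_{e^\xi\alpha_i}$. As every $\alpha_l$ annihilates $L_1\psi$ and $L_2\psi$, these combinations are multiples of $\chi$. They vanish at infinity and are therefore zero. By Eq.~(\ref{triple}), $\mathcal E[m]=0$.

\subsection{$\tau$-function}
We have $\tau=T\exp\big(2\sum_jr_j\Re\xi(k_j)\big)$, where $T$ is a real polynomial. The exponential does not contribute to Eq.~(\ref{uvw}). At fixed $t$, each of the variables
\[
\Theta_j=\xi'(k_j)=x+\frac{2q_0}{k_j^2}\,y-3\Big(ak_j^2+\frac{8bq_0^3}{k_j^4}\Big)t
\]
is a complex coordinate on the $(x,y)$ plane. If $\alpha$ has order $n$ at $k_j$ and $c_n=1$, the $i$th coefficient of $e^{\xi-\xi(k_j)}\alpha$ is $\Theta_j^{n-i}/(n-i)!$ plus terms of lower degree in $x,y$.

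When $T$ is expanded in minors of these coefficients, the highest degree therefore comes only from the derivatives of orders $0,\dots,r_j-1$ at $k_j$ and $\bar k_j$. The corresponding minors have nonzero leading coefficients, which are Vandermonde determinants in the $n_{j,i}$ divided by factorials. The Pfaffian of $\omega$ on these derivatives is also nonzero, as one sees by letting points coalesce in Schur's identity
\begin{equation}\label{schur}
\Pf\Big(\frac{z_i-z_l}{z_i+z_l}\Big)=\prod_{i<l}\frac{z_i-z_l}{z_i+z_l}.
\end{equation}
Thus, at fixed $t$,
\[
T=C\prod_j|\Theta_j|^{2\ell_j}+\text{lower degree},\qquad C\ne0,\quad \ell_j=\sum_{i=1}^{r_j}(n_{j,i}-i+1).
\]
It follows that $u,v,w$ approach their constant backgrounds as $O((x^2+y^2)^{-1})$. Moreover, $T$ never vanishes identically in $x$, so every real zero of $T$ gives a double pole of $v$. Hence the solution is smooth if and only if $T$ has no real zero.

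\section{Lumps}
We call a family \emph{regular} if all its members are smooth for all real $x,y,t$. In this section, we find all the regular families. Throughout,
\[
N=\sum_jn_j,\qquad P(\zeta)=\prod_j\big[(\zeta-\zeta_j)(\zeta-\bar\zeta_j)\big]^{n_j}.
\]

\subsection{Zeros of the $\tau$-function}
Let $\mathcal R$ be the space of functions $R=U/P$, where $U$ is a real polynomial of degree less than $2N$. We call $R\in\mathcal R$ \emph{monotone} if $R\neq0$ and $R'\ge0$ on $(-\infty,0]$. We call it \emph{full} if its pole at each $\zeta_j$ has order exactly $n_j$.

Suppose that $\omega$ is degenerate on $W=\bigoplus(W_j\oplus\bar W_j)$, where the $W_j$ are any spaces of functionals of order at most $n_j$ at $k_j$. A real skew form in even dimension has a kernel of even dimension. We can therefore choose a real $\alpha\ne0$ in the kernel with $\alpha(1)=0$. Then $f=f_\alpha$ is real and vanishes at $0$ and $\infty$.

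Each component $\alpha_\kappa$ lies in $W$, so $\alpha_\kappa(f)=\omega(\alpha,\alpha_\kappa)=0$. By Eq.~(\ref{res}), $f(z)f(-z)\,dz/z$ has no residue on $K$. Now $f(z)f(-z)$ is a real rational function of $\zeta=z^2$. It vanishes at $0$ and $\infty$ and has poles of order at most $n_j+1$ at $\zeta_j,\bar\zeta_j$. The absence of residues means that
\begin{equation}\label{key}
f(z)f(-z)=-\zeta R'(\zeta),\qquad 0\ne R\in\mathcal R .
\end{equation}
For $\zeta<0$ the left side is $|f(z)|^2$. Hence $R$ is monotone.

Conversely, let $R$ be monotone and full, and put
\[
D(z)=\prod_j\big[(z+k_j)(z+\bar k_j)\big]^{n_j+1}.
\]
Then $-\zeta R'=S(\zeta)/(D(z)D(-z))$, where $S$ is a real polynomial with $S\ge0$ on $(-\infty,0]$, $S(0)=0$, $S(\zeta_j)\ne0$ and $\deg S<\deg D$. By the Fej\'er-Riesz factorization, $S(z^2)=g(z)g(-z)$ with a real polynomial $g$. The function $f=g/D$ satisfies Eq.~(\ref{key}), and $f(0)=f(\infty)=0$.

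Therefore $f=f_\alpha$ for a real $\alpha$. Its component at $k_j$ has order exactly $n_j$, and it annihilates $f$ by Eqs.~(\ref{res}) and (\ref{key}). Since $f(k_j)\neq0$, we can take $W_j$ to be spanned by $\alpha_{k_j}$ and
\[
h\mapsto h^{(n_{j,i})}(k_j)-\frac{f^{(n_{j,i})}(k_j)}{f(k_j)}\,h(k_j),\qquad i<r_j .
\]
All of $W$ now annihilates $f$, so $\alpha$ is in the kernel of $\omega$ on $W$. We have shown:

\medskip
\noindent$\bullet$ \textbf{(A)} If no monotone $R$ exists, $\omega$ is nondegenerate on every such $W$. In particular this applies to $e^\xi W$, and the family is regular.

\smallskip
\noindent$\bullet$ \textbf{(B)} If a full monotone $R$ exists, some member has $\tau(0,0,0)=0$.

\subsection{Stieltjes polynomial}
The following construction is known \cite{heins,sw}. The function $\prod_{i<l}(s_i-s_l)^2/\prod_iP(s_i)$ on $\mathbb R^N$ is at most a constant times $\prod_i(1+s_i^2)^{-1}$. It thus attains its maximum, at points $s_1<\dots<s_N$ satisfying
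\begin{equation}\label{stieltjes}
\sum_{l\ne i}\frac{2}{s_i-s_l}=\frac{P'(s_i)}{P(s_i)},\qquad i=1,\dots,N .
\end{equation}
Let $Q=\prod_i(\zeta-s_i)$. Eq.~(\ref{stieltjes}) says that $P/Q^2$ has no residues, so that
\[
\frac{P}{Q^2}=F',\qquad F(\zeta)=\zeta-\sum_i\frac{\mu_i}{\zeta-s_i},\qquad \mu_i=\frac{P(s_i)}{Q'(s_i)^2}>0 .
\]
This $F$ is the half-plane form of the Blaschke product whose critical points are the $\zeta_j$, with multiplicities $n_j$.

We need two comparison principles. Write $\zeta=s+i\eta$ with $\eta>0$. For a nonconstant function
\begin{equation}\label{G}
G=\mu_\infty\zeta-\sum_i\frac{\mu_i}{\zeta-\sigma_i},\qquad \mu_\infty,\mu_i\ge0,\quad \sigma_i\in\mathbb R,
\end{equation}
define
\[
V_G=\ln\frac{\Im G}{\eta|G'|},\qquad Y_G=G'(s)^{-1/2},\qquad I_G=-\frac{Y_G''}{Y_G}.
\]
The triangle inequality gives $V_G\ge0$. Away from the critical points, $V_G$ satisfies Liouville's equation in the form
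\begin{equation}\label{liouville}
\eta^2\nabla^2V=1-e^{-2V}.
\end{equation}
Taylor expansion at a real point other than a pole gives
\begin{equation}\label{bdry}
V_G=\tfrac23I_G(s)\,\eta^2+O(\eta^4),
\end{equation}
so that $I_G\ge0$. Also, $V_F\to0$ on the whole boundary, including the poles and $\infty$.

Let $V\geq0$ be smooth outside a finite set and satisfy $\eta^2\nabla^2V\le1-e^{-2V}$ there. Assume that $V+n_j\ln|\zeta-\zeta_j|$ is bounded below near each $\zeta_j$. Then $\max(V_F-V,0)$ is bounded, is subharmonic outside a finite set, and tends to zero on the boundary. Hence it vanishes. This is the Ahlfors-Schwarz argument, as used in \cite{heins}:

\medskip
\noindent$\bullet$ \textbf{(C)} For such a function, $V_F\le V$. In particular, $I_F\le I_G$ if $G'$ vanishes to order at least $n_j$ at each $\zeta_j$.
\medskip

Next, let $Y\in C^2[s_0,\infty)$ be positive on $(s_0,\infty)$, with $Y''+I_FY\le0$. Suppose that $s_N\ge s_0$. On $(s_N,\infty)$ we have $Y_F=Q/\sqrt P>0$, and the Wronskian $Y_F'Y-Y_FY'$ is nondecreasing. It is nonnegative at $s_N$. Since $Y$ is positive and concave there, $Y'\ge0$ and $Y=O(s)$, while $Y_F'=O(s^{-2})$. The upper limit of the Wronskian at infinity is thus at most zero, and the Wronskian vanishes identically. We obtain a Sturm comparison:

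\medskip
\noindent$\bullet$ \textbf{(D)} Either $s_N<s_0$, or $s_N=s_0$ and $Y$ is a multiple of $Y_F$.
\medskip

Applying (C) and (D) to two ordered real solutions of Eq.~(\ref{stieltjes}), in both directions, shows that they coincide. So $Q$ is unique.

Similarly, lower some of the $n_j$, keeping at least one positive. Apply (C) and (D) to the new data, with the old $F$ as $G$. The two derivatives $P/Q^2$ have different zeros and cannot be proportional. Hence:

\medskip
\noindent$\bullet$ \textbf{(E)} Lowering the orders $n_j$ strictly lowers the largest zero of $Q$.

\subsection{Regularity criterion}
There are three possibilities for the largest zero $s_N$.

\medskip
\noindent$\bullet$ $s_N<0$. The function $F$ increases from $-\infty$ to $\infty$ on each of the $N+1$ intervals determined by its poles. For $\lambda<F(0)$, all the $N+1$ roots of $F=\lambda$ are therefore negative. If $R\in\mathcal R$, they are the only poles of $RF'/(F-\lambda)^2$, since $F'$ cancels the poles of $R$. The residue theorem gives
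\[
\sum_{F(s)=\lambda}\frac{R'(s)}{F'(s)}=0 .
\]
For a monotone $R$ every term would vanish, for a continuum of values of $\lambda$. This forces $R=0$. So no monotone $R$ exists, and (A) applies.

\medskip
\noindent$\bullet$ $s_N>0$. The linear forms $R\mapsto(1+s^2)R'(s)$, $-\infty\le s\le0$, make up a compact subset of the dual of $\mathcal R$. Suppose that zero lies in its convex hull. Then
\[
\mu_\infty\lim_{s\to-\infty}s^2R'(s)+\sum_i\mu_iR'(\sigma_i)=0\qquad\text{for all }R\in\mathcal R,
\]
with finitely many $\sigma_i\le0$ and nonnegative weights, not all zero. By linearity we may take $R=(\zeta-\zeta_j)^{-l}$, $1\le l\le n_j$. The resulting equations say that the derivative of the function (\ref{G}) vanishes to order at least $n_j$ at $\zeta_j$. Then (C) and (D), with $Y=Y_G$ and $s_0=0$, give $s_N\le0$, a contradiction.

Zero can thus be strictly separated from the hull. That is, some $R$ has $(1+s^2)R'(s)>0$ on $[-\infty,0]$. This condition is open, so $R$ can be chosen full, and (B) applies.

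\medskip
\noindent$\bullet$ $s_N=0$. Adding $\epsilon>0$ to all the $\zeta_j$ adds $\epsilon$ to all the $s_i$. By the previous case, there is $R_\epsilon\in\mathcal R$, of unit norm, that increases on $(-\infty,-\epsilon]$. A limit point $R$ as $\epsilon\to0$ is monotone. If it were not full, it would be monotone for data with lower orders. By (E) the largest zero for those data is negative, which the first case excludes. So $R$ is full, and (B) applies.
\medskip

Finally, regard $e^\xi W_j$ as a point of the Grassmannian of $r_j$-planes in the space of functionals of order at most $n_j$ at $k_j$. Differentiation in $x$ and $y$ acts by fixed linear maps, namely multiplication by $z$ and $\tilde z$. Hence $u,v,w$ are fixed functions of the point $(e^\xi W_1,\dots,e^\xi W_J)$. When $s_N<0$, they are smooth on the whole compact product of Grassmannians, by (A). We have proved our main result.

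\begin{theorem}\label{th1}
The family (\ref{tau}) is regular if and only if the unique solution $s_1<\dots<s_N$ of Eq.~(\ref{stieltjes}) satisfies $s_N<0$. In that case $u,v,w$ are bounded uniformly in $x,y,t$ and in all the free constants.
\end{theorem}

Note that only the highest order at each wave number enters the criterion.

\subsection{Case-I: one wave number}
For real $s$, let $\vartheta_j(s)=\arg(s-\bar\zeta_j)$. This angle decreases from $\pi$ to $0$, and $\vartheta_j(0)=2\delta_j$. If $J=1$ and $n_1=n$, the function
\[
F=(n+1)\Im\zeta_1\,\cot\big((n+1)\vartheta_1\big)+\text{const}
\]
is rational, because $e^{2i\vartheta_1}=(s-\bar\zeta_1)/(s-\zeta_1)$. Its derivative is $P/Q^2$, where the zeros of $Q$ are given by $\vartheta_1=l\pi/(n+1)$, $l=1,\dots,n$. The largest zero corresponds to $l=1$. It is negative exactly when $2\delta_1<\pi/(n+1)$.

\begin{theorem}\label{th2}
A family with one wave number $A+iB$, any number of eigenfunctions, and highest order $n$ is regular if and only if
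\begin{equation}\label{threshold}
\left|\frac AB\right|<\tan\frac{\pi}{2n+2}.
\end{equation}
\end{theorem}

For $n=1,2$ we recover the inequalities $B^2>A^2$ and $B^2>3A^2$ of \cite{aers}. They are now seen to cover all values of the constants and to be optimal. The next one is $B^2>(3+2\sqrt2)A^2$.

\subsection{Case-II: several wave numbers}
By (E), the inequalities $\delta_j<\pi/(2n_j+2)$ are necessary for regularity. They are not sufficient. For example, take $n_1=n_2=1$ and $\zeta_{1,2}=s_*\pm1+i$. Then $P=(\zeta-s_*)^4+4$, and Eq.~(\ref{stieltjes}) gives $s_2=s_*+(4/3)^{1/4}$. For $-(4/3)^{1/4}\le s_*<-1$, each lump is regular on its own, but some of their collisions are singular.

To obtain an explicit sufficient condition, suppose that there are real numbers $\nu_j>0$ with
\begin{equation}\label{nu}
(\nu_j+1)\delta_j<\frac\pi2,\qquad \sum_j\frac{n_j}{\nu_j}\le1 .
\end{equation}
Define
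\[
V_j=\ln\frac{\sinh((\nu_j+1)g_j)}{(\nu_j+1)\sinh g_j},\qquad g_j=\ln\left|\frac{\zeta-\bar\zeta_j}{\zeta-\zeta_j}\right| .
\]
Since $g_j$ is harmonic and $\eta|\nabla g_j|=\sinh g_j$, each $V_j$ solves Eq.~(\ref{liouville}). It is nonnegative and behaves like $-\nu_j\ln|\zeta-\zeta_j|$ at $\zeta_j$. It also satisfies Eq.~(\ref{bdry}), with the coefficient $I_j=\nu_j(\nu_j+2)\vartheta_j'^{\,2}$.

The function $1-e^{-2V}$ is concave and vanishes at zero. Therefore (C) applies to $V=\sum_j(n_j/\nu_j)V_j$, and
\[
I_F\le\sum_j\frac{n_j}{\nu_j}I_j .
\]
Now $Y_j=|s-\zeta_j|\sin((\nu_j+1)\vartheta_j)$ solves $Y_j''+I_jY_j=0$, and it is positive on $[0,\infty)$ by Eq.~(\ref{nu}). For $Y=\prod_jY_j^{n_j/\nu_j}$, the Cauchy-Schwarz inequality gives
\[
\frac{Y''}{Y}=-\sum_j\frac{n_j}{\nu_j}I_j-\sum_j\frac{n_j}{\nu_j}\Big(\frac{Y_j'}{Y_j}\Big)^2+\Big(\sum_j\frac{n_j}{\nu_j}\frac{Y_j'}{Y_j}\Big)^2\le-I_F .
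\]
As $Y(0)>0$, (D) yields $s_N<0$. Taking each $\nu_j$ slightly below $\pi/(2\delta_j)-1$, we arrive at the following.

\begin{theorem}\label{th3}
The family is regular whenever
\[
\sum_{j=1}^J\frac{n_j\delta_j}{\pi/2-\delta_j}<1 .
\]
In particular, it is regular if $\delta_j<\pi/(2N+2)$ for all $j$, whatever the moduli $|k_j|$.
\end{theorem}

The angle $\pi/(2N+2)$ cannot be enlarged, even for $N$ distinct lumps of order one. Indeed, the unique maximizer $(s_i)$ depends continuously on $P$, and such lumps can be taken close to Case-I. The two lump solution plotted in \cite{aers} has $\tan\delta_1=1/2$ and $\tan\delta_2=3/8$. Both angles are below $\pi/6$, so it is regular for all positions of the lumps.

\subsection{Scattering of lumps}
For a single functional $h\mapsto\varrho h(k)+h'(k)$, Eq.~(\ref{omega}) gives a Pfaffian proportional to
\[
\Big|\varrho-\frac{i\bar k}{2AB}\Big|^2+\frac{B^2-A^2}{4A^2B^2}.
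\]
The \emph{fundamental lump} is thus
\[
U_k(\Theta)=-2\,\partial_x\partial_y\ln\Big(|\Theta|^2+\frac{B^2-A^2}{4A^2B^2}\Big).
\]
We now take a member of a regular family with all $r_j=1$, and let $t\to\pm\infty$.

The expression $z^4\xi'(z)$ is a real cubic in $z^2$ with leading coefficient $-3at$. It cannot have two pairs of non-real roots unless it vanishes. Hence the points $\Theta_j=0$ move with distinct velocities. Factoring the cubic at $\Theta_j=0$, we find
\begin{equation}\label{Gamma}
\xi''(k_j)=-\Gamma_jt,\qquad
\Gamma_j=\frac{24iA_jB_j}{k_j^3}\Big(ak_j^2+\frac{8bq_0^3}{|k_j|^4}\Big)\ne0 .
\end{equation}

Fix $j$ and drop the index. Put $\sigma=\sqrt{\Gamma t}$, $Z=\Theta/\sigma$ and $\Lambda=|\sigma|+|\Theta|$. Each $\xi^{(l)}(k)$ is a real-linear function of $(t,\Theta)$. So $\xi''(k)=-\sigma^2+O(\Lambda)$, and the higher derivatives are $O(\Lambda^2)$. The Hermite polynomials are generated by $e^{Z\epsilon-\epsilon^2/2}=\sum\He_l(Z)\epsilon^l/l!$. With $c_n=1$, the coefficients of $\beta=e^{\xi-\xi(k)}\alpha$ are therefore
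\begin{equation}\label{herm}
\hat c_i=\sigma^{n-i}\frac{\He_{n-i}(Z)}{(n-i)!}+O(\Lambda^{n-i-1}).
\end{equation}
For bounded $Z$, the remainder is $\sigma^{n-i-1}[g_i^\pm(Z)+O(\sigma^{-1})]$. Here $g_i^\pm$ is a polynomial in $Z,\bar Z$ that depends on $t$ only through its sign.

Surround the zeros $Z_1,\dots,Z_n$ of $\He_n$, which are real and simple, by small fixed discs.

\medskip
\noindent$\bullet$ Outside the discs, $|\hat c_0|$ is at least a constant times $\Lambda^n$. In projective space, $\beta$ is then within $O(|t|^{-1/2})$ of the evaluation $h\mapsto h(k)$.

\smallskip
\noindent$\bullet$ In the disc about $Z_l$, we have $\hat c_i/\hat c_1=O(\sigma^{-1})$ for $i\ge2$. Since $\He_n'=n\He_{n-1}$, we also have
\[
\frac{\hat c_0}{\hat c_1}=\varrho+O\Big(\frac{1+|\varrho|^2}{|\sigma|}\Big),\qquad \varrho=\Theta-\sigma Z_l+\text{const}^\pm .
\]
For small discs and large $|t|$, this error is less than $(1+|\varrho|)/4$. So the projective distance from $\beta$ to $h\mapsto\varrho h(k)+h'(k)$ is $O(|t|^{-1/2})$.
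\medskip

For large $|t|$, discs belonging to different wave numbers are disjoint in the $(x,y)$ plane. As shown before Theorem~\ref{th1}, $u+2q_0$ is a smooth function on the compact product of projective spaces. It is therefore Lipschitz, and we may make the above replacements with an error $O(|t|^{-1/2})$.

If all the functionals are evaluations, then $u+2q_0=0$. If all but the $j$th are, Eq.~(\ref{schur}) shows that the others act by multiplying it by $g=\prod(z-\kappa)/(z+\kappa)$, where $\kappa$ runs over $K\setminus\{k_j,\bar k_j\}$. This only shifts $\varrho$ by $g'(k_j)/g(k_j)$. Since each fundamental lump is $O(|t|^{-1})$ outside its own disc, we conclude as follows.

\begin{theorem}\label{th4}
For each member of a regular family with all $r_j=1$, there are constants $C^\pm_{j,l}$ such that, uniformly in $x$ and $y$, as $t\to\pm\infty$,
\[
u=-2q_0+\sum_{j=1}^J\sum_{l=1}^{n_j}U_{k_j}\big(\Theta_j-Z_{j,l}\sqrt{\Gamma_jt}-C^\pm_{j,l}\big)+O(|t|^{-1/2}),
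\]
where the $Z_{j,l}$ are the zeros of $\He_{n_j}$.
\end{theorem}

The $n_j$ lumps of each group thus arrive and depart along lines that are perpendicular in the $\Theta_j$ plane. This extends the case $n=2$ of \cite{aers} and parallels the KPI picture \cite{cz,yy}.

\section{Rogue waves}
In this section, we examine a collision of $n\ge2$ lumps just below the threshold (\ref{threshold}). We fix $|k|$ and write
\[
k=A+iB=i|k|e^{-i\delta},\qquad \delta=\delta_*-\varepsilon,\qquad \delta_*=\frac{\pi}{2n+2},
\]
with small $\varepsilon\ge0$.

\subsection{Solution}
On functionals at $k$, the form $H(\alpha,\beta)=-i\omega(\alpha,\bar\beta)$ is Hermitian. For $0\le l\le n$, define $\alpha_l$ through
\[
f_{\alpha_l}(z)=\frac{(z-\bar k)^l(z-\rho_l)}{(z+k)^{l+1}},\qquad
\rho_l=\frac{k^{l+1}}{(-\bar k)^l}=i|k|e^{-i(2l+1)\delta}.
\]
This function equals $-1$ at $0$ and $1$ at $\infty$. Since $\rho_l\ne-k$, the order of $\alpha_l$ is exactly $l$. The zero at $\bar k$ makes $\alpha_l$ orthogonal to all functionals of lower order. By Eq.~(\ref{res}),
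\[
H(\alpha_l,\alpha_l)=\frac{i(\bar k-\rho_l)(\bar k+\bar\rho_l)}{4A\bar k}=\frac{\cos l\delta\,\cos(l+1)\delta}{\sin\delta}.
\]
Hence $H$ is positive definite on the functionals of order less than $n$, uniformly in $\varepsilon$.

We take the solution generated by $\alpha=\alpha_n$ and put $\beta=e^{\xi-\xi(k)}\alpha$. Since $\beta-\alpha$ has order less than $n$, we have, up to a constant factor,
\begin{equation}\label{T}
T=H(\beta,\beta)=T_0+H(\beta-\alpha,\beta-\alpha),
\end{equation}
where $T_0=H(\alpha,\alpha)=(n+1)\varepsilon+O(\varepsilon^2)$.

The two highest coefficients of $\beta-\alpha$ determine $\xi'(k)$ and $\xi''(k)$. By Eq.~(\ref{Gamma}), these vanish together only at $x=y=t=0$. Writing $r^2=x^2+y^2+t^2$, we obtain in any fixed norm
\[
\|\beta-\alpha\|\ge C^{-1}\min(1,r).
\]
Here and below $C$ does not depend on $\varepsilon$.

The derivatives $\beta_x$, $\beta_y$, $\beta_{xy}$ have order less than $n$ and norm at most $C\|\beta\|$. Eq.~(\ref{T}) thus gives $|T_x|,|T_y|\le C\|\beta\|\,\|\beta-\alpha\|$ and $|T_{xy}|\le C\|\beta\|^2$. Therefore
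\begin{equation}\label{bound}
|u+2q_0|\le\frac{C\|\beta\|^2}{T}\le C\Big(1+\frac1{\varepsilon+r^2}\Big).
\end{equation}

\subsection{Profile and amplitude}
At $\varepsilon=0$, the polynomial $T$ vanishes only at the origin, and its quadratic part there is positive definite. In this case $\rho_n=\bar k$, so that
\[
f_\alpha=\Big(\frac{z-\bar k}{z+k}\Big)^{n+1}.
\]
Expanding Eq.~(\ref{omega}) at $z=\infty$ and $z=0$ gives the derivatives of $\phi=\alpha(e^\xi)$ at the origin. We find that $\phi=-1$, that $\phi_x$ and $\phi_y$ are real, and that
\[
\Im\phi_{xx}=-(n+1)AB,\qquad \Im\phi_{yy}=\frac{4q_0^2(n+1)AB}{|k|^4}.
\]
Since $T$ and its gradient vanish at the origin, Eq.~(\ref{Mx}) gives there
\begin{align*}
T_{xx}&=2\Im(\phi_{xx}\bar\phi)=(n+1)|k|^2\sin2\delta_*,\\
T_{yy}&=-2\Im(\phi_{yy}\bar\phi)=4q_0^2(n+1)|k|^{-2}\sin2\delta_*,\\
T_{xy}&=2\Im(\phi_x\bar\phi_y)=0 .
\end{align*}
Completing the square in $t$, we find real constants $v_1,v_2$ and $C_0>0$ such that, in the variables
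\[
X=|k|\sqrt{\frac{\sin2\delta_*}{2\varepsilon}}\,(x-v_1t),\quad
Y=\frac{2q_0}{|k|}\sqrt{\frac{\sin2\delta_*}{2\varepsilon}}\,(y-v_2t),\quad
t'=\frac{C_0t}{\sqrt\varepsilon},
\]
the polynomial $T/((n+1)\varepsilon)$ converges coefficientwise to $1+X^2+Y^2+t'^2$ as $\varepsilon\to0$. Hence, uniformly for bounded $X,Y,t'$,
\begin{equation}\label{profile}
\varepsilon\,(u+2q_0)\longrightarrow 8q_0\sin\frac{\pi}{n+1}\cdot\frac{XY}{(1+X^2+Y^2+t'^2)^2}.
\end{equation}
The last fraction has maximum modulus $1/8$, attained at $t'=0$ and $X^2=Y^2=1/2$. By Eq.~(\ref{bound}), large values of $X,Y,t'$ do not contribute to the limiting maximum. We summarize the outcome.

\begin{theorem}\label{th5}
Let $n\ge2$. For small $\varepsilon>0$, the solution generated by $\alpha_n$ is smooth, has constant backgrounds, and splits into $n$ fundamental lumps as $t\to\pm\infty$. It obeys the bound (\ref{bound}). As $\varepsilon\to0$, it has the profile (\ref{profile}), and
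\[
\sup_{x,y,t}|u+2q_0|=\frac{|q_0|}{\varepsilon}\Big(\sin\frac{\pi}{n+1}+o(1)\Big).
\]
For $\varepsilon=0$, the solution is singular at exactly one point of space-time.
\end{theorem}

Lumps of bounded height thus produce a wave with two crests and two troughs. Its height is of order $\varepsilon^{-1}$, while its width and lifetime are of order $\varepsilon^{1/2}$.

\section{Discussion}
We have determined exactly which of the Pfaffian families of lumps of the generalized NNV equation are regular, for any number of wave numbers and any orders. The answer is the sign of the largest zero of a Stieltjes polynomial. It gives a sharp threshold for one wave number and a sharp sector for $N$ lumps. Collisions near the threshold give rogue waves with unbounded amplification. Unlike those of \cite{aers}, they need no variable background in $v$ and $w$; on the other hand, the lumps that create them persist for all time.

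The criterion concerns a whole family, and a family that fails it may still contain smooth members. We have not shown that every smooth rational solution has the form (\ref{tau}), and the scattering with several eigenfunctions at one wave number remains to be described. Since the proofs of (A)--(E) involve only the form $\omega$, the same criterion decides whether the corresponding $\tau$-functions of the BKP equation can vanish.

\end{document}
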